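\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\I}[1]{\llbracket#1\rrbracket}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title[A direct proof of the metatheorem for nonlinear semigroups]{A direct proof of the metatheorem for nonlinear semigroups generated by an accretive operator, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of Pischke's bound extraction theorem for nonlinear semigroups generated by an accretive operator. The proof is one induction on derivations, carried out in the intended set-theoretic model with the clauses of Ferreira's bounded functional interpretation. It needs no negative translation, no exact realizers and no second model over the Banach space. As a by-product, most type restrictions in the theorem can be dropped. We also derive the two accompanying rates of convergence, for theorems of Plant and Reich, from a single inequality, and we remove a smoothness assumption from the first.
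\end{abstract}

\maketitle

\section{Introduction}

Proof mining obtains explicit and uniform bounds from noneffective proofs. It grew out of Kreisel's unwinding of proofs and was given its present form by Kohlenbach and his collaborators (see \cite{Koh2008}). Its logical metatheorems \cite{GeK2008,Koh2005} say in advance which proofs yield such bounds and how complex these can be.

\medskip

Pischke \cite[Theorem 4.6]{Pis2023} proved such a metatheorem for the semigroup attached by Crandall and Liggett \cite{CL1971} to the Cauchy problem
\[
u'(t)\in -Au(t),\qquad u(0)=x,
\]
where $A$ is an accretive operator on a Banach space $X$. It concerns a system $H^\omega_p$ of classical analysis with constants for $A$, its resolvents and its semigroup. Roughly, every $\forall\exists$-theorem of $H^\omega_p$ has a bound that depends only on majorants of the data. The bound is bar recursive, and it is primitive recursive in G\"odel's sense if dependent choice is not used.

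\medskip

The proof in \cite{Pis2023} extends that of \cite{Pis2022}, which follows \cite{GeK2008,GuK2016,Koh2005}. Written out, it has several stages. A negative translation and the Dialectica interpretation produce exact realizers, using bar recursion in the types over $X$. The intended model $\cS^{\omega,X}$ does not support bar recursion, so the realizers are majorized in a second model $\cM^{\omega,X}$. The hypotheses are carried into that model, and the conclusion is carried back. The resolvent is majorized through the resolvent identity, and the semigroup through a rate for the exponential formula and a density argument. The recent metatheorems \cite{KNW2026,NOP2026} also rest on the monotone Dialectica interpretation.

\medskip

In this paper we replace these stages by one induction on derivations, in which all objects stay in $\cS^{\omega,X}$ and only their bounds are computed. Four observations make this work.
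\begin{enumerate}
\item Since the model never changes, every conclusion of the extensionality rule is a true universal formula and needs no analysis.
\item Every majorizable object has a least majorant, and this settles quantifier-free choice in all types.
\item Dependent choice may be taken as a rule. It is then solved by a bar recursion on bounds which is already monotone.
\item One elementary inequality majorizes both the resolvent and the semigroup.
\end{enumerate}

The clauses of our interpretation and the verification of logic and induction are those of Ferreira \cite{Fer2009}, who combined the bounded functional interpretation of Ferreira and Oliva \cite{FO2005} with Shoenfield's \cite{Sho1967}. We read them semantically, without an intensional majorizability relation. Abstract types were added to the bounded interpretation in \cite{Eng2009,EF2020} (see also \cite{FLP2019} and the related interpretation in \cite{FO2025}). Bar recursion was used with it for the double negation shift \cite{EF2010} and for bar induction \cite{Eng2012}. Our recursion is a variant of Spector's \cite{Spe1962}, in the style of \cite{EO2015}. That true universal lemmas cost nothing is an observation of Kreisel. Our contribution is to combine these ideas so that they cover all of $H^\omega_p$ inside its intended model.

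\medskip

We assume no earlier metatheorem and no soundness theorem for a functional interpretation. Beyond textbook logic and analysis, we use the Crandall--Liggett theorem and Bezem's theorem that bar recursion is well defined on the majorizable functionals over $\N$. Both are needed already to state the result, which is Theorem \ref{thm:main} below. Section \ref{sec:app} treats the two case studies of \cite{Pis2023} and is independent of the logical part.

\section{Preliminaries}

\subsection{Nonlinear semigroups and the exponential formula}

An operator $A\subseteq X\times X$ is \emph{accretive} if $\norm{x-y}\le\norm{x-y+\lambda(u-v)}$ for all $(x,u),(y,v)\in A$ and $\lambda\ge0$. Its resolvents $J_\lambda=(\mathrm{Id}+\lambda A)^{-1}$ are then single-valued and nonexpansive. We put $J_0=\mathrm{Id}$.

\begin{theorem}[Crandall and Liggett \cite{CL1971}]\label{thm:CL}
Let $A$ be accretive on a Banach space $X$, let $\lambda_0>0$, and suppose that $\overline{\dom A}\subseteq\dom J_\lambda$ for $0<\lambda<\lambda_0$. Then $S(t)x:=\lim_m J_{t/m}^mx$ exists for $t\geq 0$ and $x\in\overline{\dom A}$, and it defines a semigroup of nonexpansive maps of $\overline{\dom A}$.
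\end{theorem}

The following folklore estimate is all that we need to majorize $J$ and $S$.

\begin{lemma}\label{lem:growth}
In this situation let $(c,d)\in A$. On the respective domains,
\[
\norm{J_tx-c}\le\norm{x-c}+t\norm d\quad\text{and}\quad\norm{S(t)x-c}\le\norm{x-c}+t\norm d .
\]
\end{lemma}
\begin{proof}
We may assume $t>0$. Write $x=y+tu$ with $y=J_tx$ and $u\in Ay$. Then
\[
\norm{y-c}\le\norm{y-c+t(u-d)}=\norm{x-c-td},
\]
which gives the first inequality. Apply it $m$ times with step $t/m$ and let $m\to\infty$ to get the second.
\end{proof}

\subsection{The system and its standard models}

Types are built from $\N$ and $X$ by $\to$. The type $\widehat\rho$ arises from $\rho$ by replacing $X$ with $\N$. A type is \emph{small} if all its arguments have type $\N$, and \emph{admissible} if all its arguments have small type. Small types without $X$ have \emph{degree $1$}. We write $\cS^{\omega,X}$ for the full type structure over $\N$ and $X$, and $\cS^\omega$ for its part without $X$.

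Letters may stand for finite, possibly empty, tuples. We put $\norm k=k$ for $k\in\N$. The formula $y\preceq y'$ says that $\norm{yz}\le\norm{y'z}$ for every full list of arguments $z$. A $\forall$-formula or $\exists$-formula is a quantifier-free formula preceded by a block of the respective quantifiers over admissible types.

\medskip

The system $H^\omega_p$ of \cite{Pis2023} is based on classical logic, with equality on $\N$ as its only predicate. Equality at other types is defined by universal formulas. With $F_0$ quantifier-free and $F$ arbitrary, the system has full induction, the schemes
\begin{align*}
&\forall x\exists y\,F_0(x,y)\to\exists Y\forall x\,F_0(x,Yx),\tag{QF-AC}\\
&\forall k^\N,x\,\exists y\,F(k,x,y)\to\exists\xi\,\forall k^\N F(k,\xi k,\xi(k+1))\tag{DC}
\end{align*}
in all types, and the extensionality rule, which infers $F_0\to r[s]=r[s']$ from $F_0\to s=s'$.

\emph{All its other axioms are universal}, up to logical equivalence. They govern equality, zero, successor, the combinators, the recursors, the operations of a normed space with a unit vector $1_X$, and the following constants.
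\begin{itemize}
\item $\chi_A$ is the characteristic function of $A$, and $d_X\in Ac_X$.
\item The numbers $m_{\widetilde\gamma},m'_{\widetilde\gamma},m_{\lambda_0}$ witness $0<\widetilde\gamma<\lambda_0$ for two reals $\widetilde\gamma,\lambda_0$.
\item $J^{\chi_A}$ satisfies the defining inclusion of the resolvent wherever that has a solution, and it is the identity at $0$.
\item $j_{u,v}x$ is a linear functional with $\langle x,j_{u,v}x\rangle=\norm x^2$ and $|\langle y,j_{u,v}x\rangle|\le\norm x\norm y$. Moreover, $\langle u-v,j_{u,v}(x-y)\rangle\ge0$ for $(x,u),(y,v)\in A$.
\item $C$ satisfies $\norm{C(x)-\widehat x_k}\le2^{-k+3}$. Here $\widehat x$ is the sequence $x$, made constant once it fails a fixed Cauchy test, and $\widehat x_0=x_0$.
\item $S$ satisfies the exponential formula on $\dom A$ with a rate $\omega^S$ of degree $1$. If $\widehat x$ lies in $\dom A$, with given witnesses, then $C(x)\in\dom J_\lambda$ for $0<\lambda<\lambda_0$ and $\norm{S(t)C(x)-S(t)\widehat x_k}\le2^{-k+3}$.
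\end{itemize}

Reals are coded by elements of $\N^\N$ as in \cite{Koh2008}, and $(r)_\circ$ is the canonical code of $r$. We use two features of this coding. The real coded by $\alpha$ has absolute value at most $\alpha(0)+1$. Further, $(r)_\circ(i)\le(m)_\circ(k)$ whenever $|r|\le m\in\N$ and $i\le k$, and the right side is primitive recursive in $m$ and $k$.

\begin{definition}
A \emph{standard model} is $\cS^{\omega,X}$ for a nontrivial Banach space $X$ and a nonempty $A$ as in Theorem \ref{thm:CL}, with the constants interpreted as described above. Real values are given by canonical codes. The constant $J^{\chi_A}$ denotes $J_\lambda x$ for $0\le\lambda<\lambda_0$ and $x\in\dom J_\lambda$, the constant $S$ denotes the semigroup on $[0,\infty)\times\overline{\dom A}$, and both are $0$ elsewhere.\footnote{With this truncation, which is the one in \cite{Pis2023}, the resolvent axiom is read for $\lambda<\lambda_0$. One may instead keep both the axiom and the resolvents for all $\lambda>0$. Our proof is the same for either reading.}
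\end{definition}

These are the models of \cite[Theorem 4.6]{Pis2023}. A suitable $j$ exists by the Hahn--Banach theorem and Kato's characterization of accretivity \cite{Kat1967}. The last group of axioms holds by the choice of $\omega^S$, the range condition and the nonexpansivity of $S(t)$. Induction, choice and extensionality are true in a full type structure. Hence all theorems of $H^\omega_p$ are true in all standard models.

\subsection{Majorants}\label{sec:maj}

Majorants will come from a type structure $\cT$ over $\N$ alone. This is either $\cS^\omega$ or Bezem's structure $\cM^\omega$, in which $\cM_{\rho\to\sigma}$ consists of the strongly majorizable maps $\cM_\rho\to\cM_\sigma$. We use the relations of Howard \cite{How1973} and Bezem \cite{Bez1985} in uncurried form.

\begin{definition}\label{def:maj}
Let $x$ of type $\rho$ belong to $\cS^{\omega,X}$ or to $\cT$, and let $a\in\cT_{\widehat\rho}$. By recursion on $\rho$, \emph{plain} majorization $x\lesssim a$ means that
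\[
\norm{xy}\le ab\quad\text{for all full argument lists }y\lesssim b,
\]
with $y$ from the same structure as $x$. \emph{Strong} majorization is defined by the same clause together with the requirement that $ac\le ab$ for all full lists $c\lesssim b$ in $\cT$. In either case, $a$ is \emph{monotone} if $a\lesssim a$.
\end{definition}

Strong majorants are monotone. A functional that lies pointwise below an element of $\cM^\omega$ shares its majorants, and so belongs to $\cM^\omega$.

Every object of small type is majorizable, by taking finite maxima. So for admissible $\tau$, the argument lists in Definition \ref{def:maj} are the same in the full and in the majorizable structures. Thus $\cM_{\widehat\tau}\subseteq\cS_{\widehat\tau}$, and strong majorization at $\tau$ is exactly the relation used in \cite{Pis2023}.

\medskip

For derivations with DC we take $\cT=\cM^\omega$ and strong majorization. For derivations without DC we take $\cT=\cS^\omega$ and either relation. Until Section \ref{sec:DC}, the choice makes no difference.

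\begin{lemma}\label{lem:maj}
\begin{enumerate}
\item If $x\lesssim a$ and $y\lesssim b$, then $xy\lesssim ab$.
\item If $x$ has a majorant, then it has a monotone majorant $x^M$ such that $x^M\lesssim a$ whenever $x\lesssim a$.
\item If $x\lesssim a\lesssim a'$, then $x\lesssim a'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is immediate, using $b\lesssim b$ in the strong case. We prove (2) and (3) together by induction on the type. For full argument lists put
\[
x^Mb:=\max\big(\{0\}\cup\{\lceil\norm{xy}\rceil\mid y\lesssim b\}\big).
\]
If $x\lesssim a$, this set is bounded by $ab$, so $x^M$ exists and belongs to $\cT$. For $c\lesssim b$, item (3) at the argument types gives $x^Mc\le x^Mb\le ab$. This proves (2). For (3), let $y\lesssim b$. Item (2) at the argument types gives $y\lesssim y^M\lesssim b$, so $\norm{xy}\le ay^M\le a'b$.
\end{proof}

Let $\pi$ range over finite sequences, with length $|\pi|$ and extension $\pi*p$. Spector's bar recursion is the scheme
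\[
B(\pi)=\begin{cases}G(\pi)&\text{if }Y(\pi*0*0*\cdots)<|\pi|,\\ K(\pi,\lambda p.B(\pi*p))&\text{otherwise.}\end{cases}
\]
Bezem's theorem \cite{Bez1985} says that $\cM^\omega$ is a model of G\"odel's T with this scheme (see \cite[Chapter 11]{Koh2008} for tuples).

A \emph{bounding term} is a closed term of T, with bar recursion allowed if $\cT=\cM^\omega$, whose value in $\cT$ is monotone. Zero, successor and the pointwise maximum are bounding terms. So are the combinators, by Lemma \ref{lem:maj}(1). Hence any closed term formed from bounding terms by application and $\lambda$-abstraction is again a bounding term.

Following Howard, we replace the recursor $R$ by
\[
R^*(0,a,g)=a,\qquad R^*(k+1,a,g)=\max\{R^*(k,a,g),\,g(R^*(k,a,g),k)\}.
\]
If $(x,y)\lesssim(a,g)$, induction on $k$ shows that $R^*(k,a,g)$ majorizes $R(k,x,y)$, and also $R^*(k,x,y)$ when $x,y\in\cT$. As $R^*$ is pointwise nondecreasing in $k$, it is a bounding term that majorizes $R$.

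\medskip

We call $(n,\omega)$ \emph{parameters} for a standard model if $\omega$ is a monotone majorant of $\omega^S$ and $n\in\N$ satisfies
\begin{equation}\label{eq:n}
n\ge m_{\widetilde\gamma},\ m'_{\widetilde\gamma},\ m_{\lambda_0},\ |\widetilde\gamma|,\ |\lambda_0|,\ \norm{c_X},\ \norm{d_X}.
\end{equation}

\begin{lemma}\label{lem:terms}
For every term $r$ of $H^\omega_p$ with free variables $x$, one can construct a bounding term $r^*$ of \textup{T} such that $x\lesssim a$ implies $r\lesssim r^*(n,\omega,a)$ in every standard model with parameters $(n,\omega)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:maj}(1) it suffices to treat the constants. Zero, successor and the combinators are majorized by their counterparts over $\N$, and $R$ by $R^*$. The other constants have the following majorants:
\[
\begin{array}{l|l@{\qquad\quad}l|l}
0_X,\ 1_X&1&c_X,d_X,m_{\widetilde\gamma},m'_{\widetilde\gamma},m_{\lambda_0}&n\\
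+_X&\lambda a,b.\,a+b&\widetilde\gamma,\ \lambda_0&(n)_\circ\\
-_X&\lambda a.\,a&\omega^S&\omega\\
\cdot_X&\lambda\alpha,a.\,(\alpha(0)+1)a&j&\lambda a',b',a,b.\,(ab)_\circ\\
\norm{\cdot}&\lambda a.\,(a)_\circ&C&\lambda\alpha.\,\alpha(0)+8\\
\chi_A&\lambda a,b.\,1&J^{\chi_A},\ S&\lambda\alpha,a.\,a+(\alpha(0)+3)n
\end{array}
\]
For the last entry, Lemma \ref{lem:growth} bounds $\norm{J_tx}$ and $\norm{S(t)x}$ by $\norm x+2n+tn$. The other entries are read off from the axioms and the coding of reals.
\end{proof}

\section{Treating logic, extensionality and quantifier-free choice}\label{sec:logic}

Fix a set $\Delta$ of sentences $\forall x\,\exists y\preceq rx\,\forall z\,F_0(x,y,z)$, with $r$ closed and $F_0$ quantifier-free. The types are arbitrary. In this section and the next, $a,b,c,f,h,p,q$ range over \emph{monotone} elements of $\cT$ unless we say otherwise, and $x,y,z$ range over $\cS^{\omega,X}$.

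\subsection{The interpretation}

We take $\neg$, $\lor$ and $\forall$ (over tuples) as primitive, so that $\exists x$ means $\neg\forall x\neg$. Given a standard model and values for the free variables of $F$, we define a relation $\I F(b;c)$ between a \emph{challenge} $b$ and an \emph{answer} $c$. For prime $F$, both tuples are empty and $\I F$ means that $F$ is true. Further,
\begin{align*}
\I{F\lor G}(b,b';c,c')&:\iff\I F(b;c)\text{ or }\I G(b';c'),\\
\I{\forall xF}(a,b;c)&:\iff\I F(b;c)\text{ for all }x\lesssim a,\\
\I{\neg F}(f;b)&:\iff\I F(b';fb')\text{ fails for some }b'\lesssim b.
\end{align*}
For quantifier-free formulas this is just truth. By transitivity of $\lesssim$ and induction on $F$, answers may be enlarged:
\begin{equation}\label{eq:up}
\I F(b;c)\text{ and }c\lesssim c'\quad\text{imply}\quad\I F(b;c').
\end{equation}
Unfolding $\neg\forall x\neg$ gives
\begin{equation}\label{eq:ex}
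\I{\exists xF}(h;q)\iff\exists p=(p^0,p^1)\lesssim q\ \ \exists x\lesssim p^0\ \ \forall b\lesssim hp\ \ \I F(b;p^1b).
\end{equation}
In particular, $\I{\exists xF_0}(\,;q)$ says that $F_0$ holds for some $x\lesssim q$.

\begin{definition}
Let $F$ have free variables $x$. A tuple $t$ of bounding terms \emph{solves} $F$ if $\I F(b;t(n,\omega,a,b))$ holds in every standard model of $\Delta$, for all parameters $(n,\omega)$, all $x\lesssim a$ and all $b$.
\end{definition}

We suppress the arguments $n,\omega,a$ where they are only passed along. A free variable that disappears in an inference receives the value $0$ and the majorant $0$.

\subsection{Logic and induction}

\begin{lemma}[essentially Ferreira \cite{Fer2009}]\label{lem:logic}
The solvable formulas are closed under classical logical consequence and include the induction axioms.
\end{lemma}
\begin{proof}
We go through Shoenfield's complete calculus \cite{Sho1967}, which has the following two axioms and five rules.

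\emph{The axiom $\neg F\lor F$.} Answer the challenge $(f,b)$ by $(b,fb)$.

\emph{The axiom $\neg\forall xF\lor F[r/x]$.} Answer $(f,b)$ by $((r^*,b),f(r^*,b))$. If the first disjunct fails, then $\I F(b;f(r^*,b))$ holds for all $x\lesssim r^*$. By Lemma \ref{lem:terms} this includes the value of $r$.

\emph{From $F$ infer $G\lor F$.} Use the answer $0$ for $G$.

\emph{From $F\lor(G\lor K)$ infer $(F\lor G)\lor K$.} Keep the solution.

\emph{From $F\lor G$ infer $\forall xF\lor G$, if $x$ is not free in $G$.} Keep the solution, with the majorant of $x$ now part of the challenge.

\emph{From $F\lor F$ infer $F$.} If $(t_1,t_2)$ solves the premise, answer $b$ by $\max\{t_1(b,b),t_2(b,b)\}$ and use \eqref{eq:up}.

\emph{From $F\lor G$ and $\neg F\lor K$ infer $G\lor K$.} Let $(t_1,t_2)$ and $(t_3,t_4)$ solve the premises. Given the challenge $(b',b'')$, put $f=\lambda b.t_1(b,b')$ and answer
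\[
\big(t_2(t_3(f,b''),b'),\ t_4(f,b'')\big).
\]
If the disjunct for $K$ fails, the second premise gives $b\lesssim t_3(f,b'')$ for which $\I F(b;fb)$ fails. The first premise then gives $\I G(b';t_2(b,b'))$, and \eqref{eq:up} applies.

\medskip

The induction axioms follow logically from the rule that infers $F(k)$ from $F(0)$ and $\neg F(k)\lor F(k+1)$. Let $t_0$ and $(t_1,t_2)$ solve these premises. Displaying the majorant of $k$ as an argument, define by means of $R^*$
\[
f_0=t_0,\qquad f_{k+1}=\max\{f_k,\lambda b.t_2(k,f_k,b)\}.
\]
If $\I{F(k)}(b;f_kb)$ holds for all $b$, then $\neg F(k)$ has no answer to $f_k$. The second premise then gives $\I{F(k+1)}(b;f_{k+1}b)$ for all $b$. So $\I{F(k)}(b;f_kb)$ always holds. Since $f_k\lesssim f_l$ for $k\le l$, the term $\lambda l,b.f_lb$ solves $F(k)$.
\end{proof}

\subsection{Extensionality, the axioms $\Delta$ and quantifier-free choice}

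\begin{lemma}\label{lem:axioms}
The following are solvable:
\begin{enumerate}
\item the universal axioms, and every conclusion of the extensionality rule in a derivation in $H^\omega_p+\Delta$;
\item the sentences of $\Delta$;
\item all instances of \textup{QF-AC}.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:logic} we may pass to logically equivalent formulas and drop outer universal quantifiers.

(1) These formulas are theorems of $H^\omega_p+\Delta$, so they are true in every standard model of $\Delta$. Their prenex forms are universal, and a true universal formula is solved by the empty tuple.

(2) Bring $\exists y\preceq rx\,\forall z\,F_0$ into the form $\exists y\forall z'G_0$ with $G_0$ quantifier-free. In a standard model of $\Delta$ this has a witness $y$, and $y\preceq rx\lesssim(rx)^*$ implies $y\lesssim(rx)^*$. By \eqref{eq:ex}, $(rx)^*$ answers every challenge.

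(3) Consider $\neg\forall x\exists yF_0\lor\exists Y\forall xF_0(x,Yx)$. We answer the challenge $(f,h)$ by $(hf,f)$. If the first disjunct fails, then
\[
\forall a\lesssim hf\ \ \forall x\lesssim a\ \ \exists y\lesssim fa\ \ F_0(x,y).
\]
For each $x\lesssim hf$, use this with $a=x^M$ to choose $Yx\lesssim fx^M$ with $F_0(x,Yx)$. Put $Yx=0$ for all other $x$. If $a'$ is any majorant of any $x$, monotone or not, then $Yx\lesssim fx^M\lesssim fa'$. Hence $Y\lesssim f$, and the second disjunct holds by \eqref{eq:ex} with $p=f$.
\end{proof}

\section{Treating dependent choice and proving the metatheorem}\label{sec:DC}

\subsection{Dependent choice}

In this subsection $\cT=\cM^\omega$ and majorization is strong. A challenge tests only finitely many terms of a choice sequence. We can therefore choose these terms one at a time in the standard model, and use the recursion only to bound them.

\begin{lemma}\label{lem:DC}
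All instances of \textup{DC} are solvable.
\end{lemma}
\begin{proof}
It suffices to turn a solution of $\exists yF(k,x,y)$ into one of $\exists\xi\forall kF(k,\xi k,\xi(k+1))$. Indeed, DC follows logically once this rule is applied to the valid formula
\[
\exists y\,\big(\exists y'F(k,x,y')\to F(k,x,y)\big).
\]

Let $e$ solve the premise. By \eqref{eq:ex}, for all $k$, $x\lesssim a$ and $h$,
\begin{equation}\label{eq:prem}
\exists p\lesssim e(k,a,h)\ \ \exists y\lesssim p^0\ \ \forall b\lesssim hp\ \ \I{F(k,x,y)}(b;p^1b).
\end{equation}
A challenge to the conclusion is a monotone pair $(L,H)$. We have to bound some $q=(q^0,q^1)$ for which
\begin{equation}\label{eq:goal}
\exists\xi\lesssim q^0\ \ \forall l\le Lq\ \ \forall b\lesssim Hq\ \ \forall k\le l\ \ \I{F(k,\xi k,\xi(k+1))}(b;q^1lb).
\end{equation}
Note that $q$ has the type of a sequence of $p$'s. For $\pi=\langle p_0,\dots,p_{m-1}\rangle$ put
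\[
\overline\pi(l)=\max\{p_i\mid i<m,\ i\le l\},\qquad\text{with }\max\emptyset=0.
\]
Call $\pi$ \emph{terminal} if $L\overline\pi<|\pi|$, and define by bar recursion
\[
W(\pi)=\begin{cases}\overline\pi&\text{if $\pi$ is terminal},\\ W\big(\pi*e(|\pi|,\overline\pi^{\,0}(|\pi|),h_\pi)\big)&\text{otherwise},\end{cases}
\qquad h_\pi=\lambda p.H(W(\pi*p)).
\]
Our answer is $W(\langle\rangle)$.

If $p_0,p_1,\dots$ are monotone, then so is $q=\lambda l.\max_{i\le l}p_i$, and $L\overline\pi\le Lq$ for every initial segment $\pi$. Thus all sufficiently long initial segments are terminal. We may therefore prove a claim about all finite sequences of monotone entries by backward induction, starting from the terminal ones.

\medskip

\emph{Step 1: $W$ is monotone.} Fix monotone $e',L',H'$, and let $W'$ and $h'$ be defined from them. We show by backward induction on $\pi'$ that
\[
\overline\pi\lesssim W'(\pi')\quad\text{and}\quad W(\pi)\lesssim W'(\pi')
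\]
for all $(e,L,H,\pi)\lesssim(e',L',H',\pi')$. Here $\pi$ and $\pi'$ have the same length and are compared entrywise, and the unprimed data need not be monotone.

If $\pi'$ is terminal, then $L\overline\pi\le L'\overline{\pi'}<|\pi|$. So $\pi$ is terminal, and both claims say $\overline\pi\lesssim\overline{\pi'}$.

Otherwise, the induction hypothesis for the sequences $\pi'*p'$ shows that $h'_{\pi'}$ is monotone and majorizes $h_\pi$. The entries $p$ and $p'$ that $e$ and $e'$ propose next therefore satisfy $p\lesssim p'$. By the induction hypothesis again, $W'(\pi')=W'(\pi'*p')$ majorizes both $W(\pi*p)$ and $\overline{\pi*0}=\overline\pi$. One of these two is $W(\pi)$.

In particular, $\lambda e,L,H.W(\langle\rangle)$ is a bounding term.

\medskip

\emph{Step 2: $W(\langle\rangle)$ is an answer.} Start with $\pi_0=\langle\rangle$ and $x_0=0$. Suppose that $\pi_k$ is not terminal and that $x_k\lesssim a:=\overline{\pi_k}^{\,0}(k)$. Apply \eqref{eq:prem} to $k,x_k,a,h_{\pi_k}$ to obtain $p_k\lesssim e(k,a,h_{\pi_k})$ and $x_{k+1}\lesssim p_k^0$. Put $\pi_{k+1}=\pi_k*p_k$. Then $x_{k+1}\lesssim\overline{\pi_{k+1}}^{\,0}(k+1)$ and
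\begin{equation}\label{eq:step}
\I{F(k,x_k,x_{k+1})}(b;p_k^1b)\quad\text{for all }b\lesssim H(W(\pi_{k+1})).
\end{equation}
By Step 1, $W(\pi_{k+1})\lesssim W(\pi_k*e(k,a,h_{\pi_k}))=W(\pi_k)$.

The process reaches a terminal $\pi_m$. For $q=\overline{\pi_m}$ we have
\[
Lq<m\quad\text{and}\quad q=W(\pi_m)\lesssim\dots\lesssim W(\pi_0)=W(\langle\rangle).
\]
Let $\xi=(x_0,\dots,x_m,0,0,\dots)$, so that $\xi\lesssim q^0$. If $k\le l\le Lq$ and $b\lesssim Hq$, then $k<m$, $b\lesssim H(W(\pi_{k+1}))$ and $p_k^1b\lesssim q^1lb$. Now \eqref{eq:step} and \eqref{eq:up} give \eqref{eq:goal}.
\end{proof}

\subsection{The bound extraction theorem}

As in \cite{Pis2023}, we write $\N^\N$ for the type of $\omega^S$.

\begin{theorem}[{Pischke \cite[Theorem 4.6]{Pis2023}}]\label{thm:main}
Let $\delta$ have degree $1$, let $\sigma,\tau$ be admissible, and let $s$ be a closed term of type $\delta\to\sigma$. Let $B_\forall(x,y,z,u)$ be a $\forall$-formula and $C_\exists(x,y,z,v)$ an $\exists$-formula with no further free variables, and let $\Delta$ be as in Section \ref{sec:logic}. From a derivation
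\[
H^\omega_p+\Delta\vdash\forall x^\delta\,\forall y\preceq_\sigma s(x)\,\forall z^\tau\,\big(\forall u^\N B_\forall\to\exists v^\N C_\exists\big)
\]
one can extract a partial functional $\Phi:\cS_\delta\times\cS_{\widehat\tau}\times\N\times\N^\N\rightharpoonup\N$, total and bar recursive on $\cM_\delta\times\cM_{\widehat\tau}\times\N\times\N^\N$, with the following property. In every standard model of $\Delta$,
\[
\forall y\preceq_\sigma s(x)\,\big(\forall u\le\Phi(x,z^*,n,\omega)\,B_\forall\to\exists v\le\Phi(x,z^*,n,\omega)\,C_\exists\big)
\]
holds for all $x$ and $z$, all strong majorants $z^*$ of $z$ and $\omega$ of $\omega^S$, and all $n$ satisfying \eqref{eq:n}. Moreover:
\begin{enumerate}
\item If $\widehat\tau$ has degree $1$, then $\Phi$ is total and computable.
\item If the derivation avoids \textup{DC}, then $\tau$ may be any type, $\Phi$ is total and given by a term of G\"odel's \textup{T}, and plain majorization may replace strong majorization.
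\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\cT$ and $\lesssim$ as in Section \ref{sec:maj}. Prenexing
\[
y\preceq s(x)\land\forall uB_\forall\to\exists vC_\exists
\]
gives a derivable formula $\exists u,v,w\,G_0$ with free variables $x,y,z$. Here $G_0$ is quantifier-free, and $w$ collects the variables quantified inside $\preceq$, $B_\forall$ and $C_\exists$.

Treat the conclusions of the extensionality rule in its derivation as axioms. Lemmas \ref{lem:logic}, \ref{lem:axioms} and \ref{lem:DC} then construct a solution $(t_u,t_v,t_w)$ along the derivation. Define
\[
\Psi(n,\omega,a,a')=\max\{t_u,t_v\}\big(n,\omega,a,s^*(n,\omega)a,a'\big),\qquad\Phi(x,z^*,n,\omega)=\Psi(n,\omega,x^M,z^*).
\]
As $\delta$ has degree $1$, the map $x\mapsto x^M$ is primitive recursive. So $\Phi$ is given by a closed term of T with bar recursion.

If $y\preceq s(x)$, then $y$ is majorized by every majorant of $s(x)$. The solution therefore yields $u,v,w$ that satisfy $G_0$ and
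\[
u,v\le\Psi\big(n,(\omega^S)^M,x^M,z^M\big)\le\Phi(x,z^*,n,\omega).
\]
The second inequality holds by Lemma \ref{lem:maj}(2), since $\Psi$ is monotone. For these $u$ and $v$, the formula $G_0$ gives $B_\forall(x,y,z,u)\to C_\exists(x,y,z,v)$. This proves the main claim.

Bar recursion enters only through Lemma \ref{lem:DC}. Admissibility of $\tau$ was used only to identify the majorization relations when $\cT=\cM^\omega$. This gives (2). In case (1) we have $\cM_{\widehat\tau}=\cS_{\widehat\tau}$, so $\Phi$ is total, and it is computed by evaluating its term.\footnote{This is the usual computability argument. Say that an oracle program computes $k\in\N$ if it halts with output $k$, and that it computes $g\in\cM_{\rho\to\sigma}$ if it turns programs computing any $a$ into programs computing $ga$. The defining equations of each constant compute that constant. For the bar recursor, this follows by induction on its recursion tree, which is well-founded in $\cM^\omega$ \cite{Bez1985}.}
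\end{proof}

\begin{remark}
In \cite{Pis2023} the types in $\Delta$ have to be admissible. We did not need this, nor the admissibility of $\sigma$ or of the quantifiers in $B_\forall$ and $C_\exists$, because no formula is moved between two models. The separate semi-constructive metatheorem of \cite{Pis2023} is not considered here.
\end{remark}

\section{Two applications}\label{sec:app}

Plant \cite{Pla1981} and Reich \cite{Rei1981} showed that $\norm{J_tx-S(t)x}/t\to0$ in uniformly convex spaces, for $t\to0^+$ and for $t\to\infty$ respectively. Rates for both limits were extracted in \cite[Section 5]{Pis2023}. We obtain them directly.

Let $A$ be as in Theorem \ref{thm:CL}, and let $\eta:(0,2]\to(0,1]$ be a nondecreasing modulus of uniform convexity for $X$. Thus $\norm x,\norm y\le1$ and $\norm{x-y}\ge\varepsilon$ imply $\norm{(x+y)/2}\le1-\eta(\varepsilon)$. Put $\eta(\varepsilon)=\eta(2)$ for $\varepsilon>2$.

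The map $A_\lambda=(\mathrm{Id}-J_\lambda)/\lambda$ is $2/\lambda$-Lipschitz and satisfies $A_\lambda x\in AJ_\lambda x$. Let $|Ax|=\sup_{0<\lambda<\lambda_0}\norm{A_\lambda x}$. This is also the limit as $\lambda\to0^+$, since $\norm{A_\lambda x}$ is nonincreasing in $\lambda$ \cite{CP1972}. Both rates come from the following consequence of the firm nonexpansivity of resolvents (compare \cite{BR1977}).

\begin{lemma}\label{lem:mid}
Let $(y,z)\in A$, $b>0$, $\norm z\le b$ and $0<\lambda<\lambda_0$. Then $\norm{A_\lambda y}\le\norm z$, and for $\varepsilon>0$,
\[
\norm z-\norm{A_\lambda y}\le\tfrac\varepsilon2\,\eta\big(\tfrac\varepsilon b\big)\quad\text{implies}\quad\norm{z-A_\lambda y}\le\varepsilon.
\]
\end{lemma}
\begin{proof}
Put $u=A_\lambda y$. Accretivity for $(y,z)$ and $(J_\lambda y,u)$ with step $\lambda/2$ gives $\norm u\le\norm{(z+u)/2}$. Hence $\norm u\le\norm z$. If $\norm{z-u}>\varepsilon$, then $\norm z>\varepsilon/2$, and uniform convexity for $z/\norm z$ and $u/\norm z$ gives
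\[
\norm u\le\norm z\big(1-\eta\big(\tfrac\varepsilon b\big)\big)<\norm z-\tfrac\varepsilon2\,\eta\big(\tfrac\varepsilon b\big).\qedhere
\]
\end{proof}

We combine this with the averaging argument from Reich's proof. For $y\in\dom A$, $0<t<\lambda_0$ and $1\le i\le m$, put $y_i=J_{t/m}^iy$ and $z_i=A_{t/m}y_{i-1}\in Ay_i$, where $y_0=y$. Lemma \ref{lem:mid} gives $\norm{z_{i+1}}\le\norm{z_i}$, and so
\begin{equation}\label{eq:vel}
\norm{z_i}\le|Ay|,\qquad\norm{A_\lambda y_i-A_\lambda y}\le\tfrac2\lambda\norm{y_i-y}\le\tfrac{2t}\lambda|Ay|.
\end{equation}
The mean of $z_1,\dots,z_m$ is $(y-J^m_{t/m}y)/t$. Taking $m=1$ and $m\to\infty$, we see that
\begin{equation}\label{eq:ball}
\norm{J_ty-S(t)y}\le2rt\quad\text{if one closed ball of radius $r$ contains all $z_i$, for all $m$.}
\end{equation}

\subsection{Plant's result}

\begin{theorem}\label{thm:plant}
Let $v\in Ax$, $b>0$ and $\norm v\le b$. Let $\varphi_1:(0,\infty)\to(0,\lambda_0)$ satisfy $|Ax|-\norm{A_{\varphi_1(\kappa)}x}\le\kappa$ for all $\kappa>0$. Given $\varepsilon>0$, put $\kappa=\frac\varepsilon{16}\eta(\frac\varepsilon{6b})$. Then
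\[
\frac{\norm{J_tx-S(t)x}}t\le\varepsilon\quad\text{for all }t\in(0,\lambda_0)\text{ with }t\le\frac{\kappa\,\varphi_1(\kappa)}{2b}.
\]
\end{theorem}
\begin{proof}
Take $y=x$ and $\lambda=\varphi_1(\kappa)$. By \eqref{eq:vel}, $\norm{A_\lambda y_i-A_\lambda x}\le\kappa$ and
\[
\norm{z_i}-\norm{A_\lambda y_i}\le|Ax|-\norm{A_\lambda x}+\kappa\le2\kappa\le\tfrac\varepsilon6\,\eta\big(\tfrac\varepsilon{3b}\big).
\]
Lemma \ref{lem:mid} yields $\norm{z_i-A_\lambda x}\le\varepsilon/3+\kappa\le\varepsilon/2$. Now apply \eqref{eq:ball}.
\end{proof}

\subsection{Reich's result}

\begin{theorem}\label{thm:reich}
Assume the range condition for all $\lambda>0$. Let $d=\inf\{\norm z\mid z\in\operatorname{ran}A\}$, and let $E>0$ with $E\ge d$. Suppose that for each $\delta>0$ there is $(y,z)\in A$ with $\norm y\le f(\delta)$ and $\norm z\le d+\delta$. Let $x\in\overline{\dom A}$, $\norm x\le b$, $\varepsilon>0$ and $0<\delta\le\frac\varepsilon8\eta(\frac\varepsilon{8E})$. Then
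\[
\frac{\norm{J_tx-S(t)x}}t\le\varepsilon\quad\text{for all }t>0\text{ with }t\ge\frac{4(b+f(\delta))}\varepsilon.
\]
\end{theorem}
\begin{proof}
Choose $(y,z)$ for $\delta$. Both $J_t$ and $S(t)$ are nonexpansive and $2\norm{x-y}\le\varepsilon t/2$. So it suffices to show that $\norm{J_ty-S(t)y}\le\varepsilon t/2$.

If $\norm z>2E$, then $d<\norm z/2$, so $\norm{z_i}\le\norm z\le2\delta\le\varepsilon/4$ and \eqref{eq:ball} applies. Otherwise $\norm{z_i}\le2E$, and $\norm{z_i}-\norm{A_\lambda y_i}\le\delta$ for every $\lambda$, because $A_\lambda y_i\in\operatorname{ran}A$. Lemma \ref{lem:mid} and \eqref{eq:vel} give $\norm{z_i-A_\lambda y}\le\varepsilon/4+4Et/\lambda$. Apply \eqref{eq:ball} and let $\lambda\to\infty$.
\end{proof}

\subsection{Remarks on the above rates}

These theorems contain the corresponding ones of \cite{Pis2023}. For Plant's limit, that paper assumes $b\ge\norm x,\norm v$ and $n\ge\norm{c_X},\norm{d_X},\lambda_0$. It also assumes a modulus $\varphi$ such that $|Ay|-|Ay'|\le\kappa$ whenever $(y,z),(y',z')\in A$ have all components of norm at most $K$ and $\norm{y-y'}\le\varphi(\kappa,K)$. It then sets
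\[
\varphi_1(\kappa)=\min\{\varphi(\kappa,b+2n+3n^2)/b,\ \lambda_0/2\}.
\]
This function is allowed in Theorem \ref{thm:plant}. Indeed, for $\lambda=\varphi_1(\kappa)$ we have $\norm{x-J_\lambda x}\le\lambda b$ and, by Lemma \ref{lem:growth}, $\norm{J_\lambda x}\le b+2n+n^2$. Hence $|Ax|-\norm{A_\lambda x}\le|Ax|-|AJ_\lambda x|\le\kappa$.

The threshold in \cite{Pis2023} is the square of a minimum whose entries include $\varphi_1(\kappa)$, $\kappa/2b$, $1$ and $\lambda_0/2$, with $\kappa$ as in Theorem \ref{thm:plant}. Our range of $t$ therefore includes the one given there. The modulus of uniform continuity for the semi-inner product $\langle\cdot,\cdot\rangle_s$ assumed there, which is a smoothness condition on $X$, is not needed.

\medskip

For Reich's limit, the threshold in \cite{Pis2023} is a maximum whose first entry is $4(b+f(\delta))/\varepsilon$ with
\[
\delta=\min\Big\{\tfrac\varepsilon{32}\,\eta\big(\tfrac\varepsilon{128(E+1)}\big),\ \tfrac\varepsilon{64}\Big\}.
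\]
By Theorem \ref{thm:reich}, that entry alone suffices.

\end{document}
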